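# Darboux integrability of lattice equations with a multi-affine cell: the admissible cells and the minimal orders of first integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gubbiotti and Yamilov showed that the trapezoidal $H^4$ and the $H^6$ equations, extended to the lattice by reflections, are Darboux integrable. We prove that no other multi-affine equation can occur in a Darboux integrable quad-equation, even on a single cell. The remaining cells may carry arbitrary holomorphic equations, and a first integral of any order in one direction is enough for the conclusion. In particular, the equations of type $Q$ and the rhombic $H^4$ equations have no first integrals, as Gubbiotti, Scimiterna and Yamilov expected. For every admissible cell we also find the least orders of first integrals among all equations containing it, and we construct integrals of exactly these orders.

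## 1 Introduction

The study of Consistency Around the Cube led Adler, Bobenko and Suris (ABS) [1, 2], and then Boll [3], to classify the equations

$$Q(x,x',y,y')=0, \tag{1}$$

where $Q$ is an irreducible multi-affine polynomial over $\mathbb C$. We place $x,x',y,y'$ at the points $(0,0),(1,0),(0,1),(1,1)$. Polynomials are regarded as forms on products of projective lines, so $\infty$ is an admissible root, and each variable may undergo its own Möbius transformation.

The classification uses the six bi-quadratics

$$h^{ab}=Q_cQ_d-QQ_{cd},\qquad \{a,b,c,d\}=\{x,x',y,y'\}, \tag{2}$$

where subscripts denote derivatives. None of them vanishes identically [3, Lemma 2.3]. A bi-quadratic is *degenerate* if it has a factor depending on one variable only. Three types occur:

- type $Q$, with no degenerate bi-quadratic;
- type $H^4$, with four, called *rhombic* if the other two lie on the diagonals and *trapezoidal* if they lie on opposite edges;
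- type $H^6$, with six.

Repeated reflection of the cell in its sides extends (1) to $\mathbb Z^2$. On each cell one imposes (1), with $x,x',y,y'$ the values of $u_{n,m}$ at the vertices congruent modulo 2 to $(0,0),(1,0),(0,1),(1,1)$. We denote this *four-stripe equation* by $E(Q)$.

Degree computations in [4] indicated that $E(Q)$ is linearizable in the trapezoidal $H^4$ and the $H^6$ cases. Gubbiotti and Yamilov [5] proved that these equations are Darboux integrable, by finding first integrals of nine normal forms with computer algebra. Gubbiotti, Scimiterna and Yamilov [6] then obtained the general solutions.

Several questions remained. In [6, Remark 1.3] the ABS and the rhombic $H^4$ equations are expected to have no first integrals of any order, on the basis of the algebraic entropy conjecture. In [6, Remark 1.1] it is pointed out that other embeddings of a cell in the lattice may behave differently. One may also ask whether the orders found in [5] can be lowered, perhaps by changing the embedding.

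The usual tests, based on Laplace invariants [7] or on annihilating operators [8, 9], examine one order at a time. This cannot exclude all orders, since minimal orders can be arbitrarily high [10, 11]. Classification results such as [9, 12] concern autonomous equations of a restricted form or with an integral of low order.

Our main statement needs none of these restrictions:

> *An irreducible multi-affine equation occurs on some cell of some Darboux integrable quad-equation if and only if it is a trapezoidal $H^4$ or an $H^6$ equation. Among all quad-equations containing such a cell, the four-stripe equation has first integrals of the lowest orders, and these orders can be read off from the cell.*

The precise form is given in Theorems 1 and 2. The Darboux integrability of the normal forms is the result of [5]. What is added here is the converse and the exact minimal orders.

In Section 2 we state the theorems and show how the integrals of an arbitrary equation constrain the four-stripe equation of one of its cells. Section 3 excludes the $Q$ and the rhombic $H^4$ cells. Section 4 constructs the integrals of minimal order, and Section 5 contains conclusions.

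## 2 Darboux integrability

### 2.1 First integrals

By a quad-equation we mean a system

$$Q_{n,m}(u_{n,m},u_{n+1,m},u_{n,m+1},u_{n+1,m+1})=0,\qquad (n,m)\in\mathbb Z^2, \tag{3}$$

with holomorphic and otherwise unrelated functions $Q_{n,m}$. It *contains* $Q$ if $Q_{0,0}=Q$. A solution is *regular* if the four partial derivatives of $Q_{n,m}$ are nonzero on every cell. The following definitions are local near a regular solution $u^*$, and any choice of $u^*$ is allowed.

Consider two adjacent rows, say $x_n=u_{n,0}$ and $y_n=u_{n,1}$. The solutions of this strip over the columns $a,\dots,b$ form a manifold. The entries of one row, together with any one entry of the other, are coordinates on it. A *local integral* is an identity

$$F(x_a,\dots,x_b)=G(y_a,\dots,y_b) \tag{4}$$

on this manifold, with nonconstant holomorphic germs $F,G$. By varying an end column alone, we see that $F$ depends on that column if and only if $G$ does.

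A *first integral of order $k$ in the $n$-direction* is a family of germs $W_{n,m}(u_{n,m},\dots,u_{n+k,m})$, each depending on its first and last arguments, such that every relation $W_{n,m}=W_{n,m+1}$ is a local integral. The $m$-direction is treated by transposition. As in [7, 5], equation (3) is *Darboux integrable* if it has first integrals in both directions. Rational integrals of multi-affine equations are included, by taking $u^*$ with generic initial data.

**Remark 1.** Suppose that each set of columns $n,\dots,n+k$ carries one integral involving its left end and another involving its right end. A linear combination then involves both ends, so integrals whose order varies with $n$ but stays bounded are covered too. Some condition of this kind is unavoidable, because an identity on distant columns says nothing about a given cell. For four-stripe equations, Corollary 1 removes the condition.

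### 2.2 Null edges

We call a pair $\{a,b\}$ of variables *null* if $Q$ vanishes identically in the other two variables for some fixed values $a_0,b_0\in\mathbb P^1$. For example, the edge $\{x,x'\}$ is null at $(\infty,\infty)$ exactly when

$$Q=x\,B(y,y')+x'\,C(y,y')+D(y,y'). \tag{5}$$

The next lemma is related to the description of degenerate factors in [3, Section 2.3].

**Lemma 1.** *The bi-quadratic $h^{ab}$ vanishes identically at $a=a_0$ if and only if $\{a,c\}$ or $\{a,d\}$ is null with $a=a_0$.*

*Proof.* Up to sign, $h^{ab}$ is the determinant of $Q$ as a bilinear form in $c,d$. This gives the "if" part. Conversely, if the determinant vanishes at $a=a_0$, then by Gauss's lemma $Q|_{a=a_0}$ is a product of a form linear in $c$ and a form linear in $d$, with coefficients polynomial in $b$. One of the two factors does not contain $b$, and its root gives the null pair. ∎

The six pairs fall into three classes: horizontal edges, vertical edges and diagonals. By Lemma 1, a bi-quadratic is degenerate exactly when one of the two other classes contains a null pair. Hence:

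- type $Q$ means that there is no null pair;
- rhombic $H^4$ means that null pairs exist and all of them are diagonals;
- trapezoidal $H^4$ or $H^6$ means that there is a null edge.

### 2.3 The index of an edge

Solving (1) for $y'$ gives a Möbius map

$$y'=L(x,y)(x'),$$

invertible where $h^{xy}\ne0$. This is the map used to derive Lax pairs from consistency [13, 14].

We define the *index* $d_{xy}$ of the edge $\{x,y\}$ as the least dimension of a connected algebraic group $\mathcal G\subset PGL_2(\mathbb C)$ such that

$$V(y)\,L(x,y)\,U(x)^{-1}\in\mathcal G \tag{6}$$

for some rational functions $U,V$ with values in $PGL_2(\mathbb C)$. The indices of the other edges are defined in the same way, and all are Möbius invariant. Up to conjugacy, $\mathcal G$ is trivial ($d=0$), the group of translations or of dilations ($d=1$), the affine group ($d=2$), or $PGL_2(\mathbb C)$ ($d=3$).

An *invariant pair* for $\{x,y\}$ consists of rational maps $\varphi,\psi:\mathbb P^1\to\mathbb P^1$, possibly constant, with $Q(x,\varphi(x),y,\psi(y))\equiv0$. A fixed point $\zeta$ of $\mathcal G$ gives the invariant pair $\varphi=U^{-1}(\zeta)$, $\psi=V^{-1}(\zeta)$. Conversely, if $U$ and $V$ send $\varphi$ and $\psi$ to $\infty$, then (6) is affine. So $d_{xy}\le2$ exactly when an invariant pair exists.

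**Lemma 2.** *An edge has index at most 2 if and only if one of the other three edges is null. More precisely, for an invariant pair of $\{x,y\}$:*

1. *if $\psi$ is nonconstant, then $\{x,x'\}$ is null at a point of the graph of $\varphi$;*
2. *if $\varphi$ is nonconstant, then $\{y,y'\}$ is null;*
3. *if both are constant, then $\{x',y'\}$ is null.*

*Proof.* If $\psi$ is nonconstant, all bi-affine forms vanishing on its graph are proportional. Hence $Q(x,\varphi(x),y,y')=r(x)g(y,y')$, where $r$ is a binary form of degree $1+\deg\varphi$. A zero of $r$ proves the first assertion. The second is symmetric and the third is immediate.

Conversely, a null edge $\{x',y'\}$ gives a constant invariant pair. In the case (5), take $\varphi=\infty$ and let $\psi(y)$ be the root of $C(y,\cdot)$. The case of $\{y,y'\}$ is symmetric. ∎

We can now state the results.

**Theorem 1.** *For an irreducible multi-affine polynomial $Q$ the following are equivalent:*

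- *(a) $Q$ is of trapezoidal $H^4$ type or of $H^6$ type;*
- *(b) $Q$ has a null edge;*
- *(c) $E(Q)$ is Darboux integrable;*
- *(d) some quad-equation (3) containing $Q$ has a first integral, of some order, in at least one direction.*

**Theorem 2.** *Let $Q$ satisfy these conditions, and put*

$$k_1=1+\max(d_{xy},d_{x'y'}),\qquad k_2=1+\max(d_{xx'},d_{yy'}). \tag{7}$$

*Then $E(Q)$ has rational first integrals of order $k_1$ in the $n$-direction and of order $k_2$ in the $m$-direction. No quad-equation containing $Q$ has a first integral of lower order in the respective direction.*

*If $Q$ has at least two null edges, then $k_1,k_2\le3$. If it has exactly one, then $(k_1,k_2)=(3,4)$ when that edge is horizontal and $(4,3)$ when it is vertical.*

### 2.4 Folding a first integral onto one cell

The following lemma allows us to forget the other cells. It shows that every row of a generic solution of $E(Q)$ depends on the left column only through $k$ quantities.

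**Lemma 3.** *Suppose that an equation (3) containing $Q$ has a first integral of order $k$ in the $n$-direction. Then there are holomorphic germs $p_m(t_0,\dots,t_m)\in\mathbb C^k$ and $Z_{j,m}$, for $j,m\ge0$, such that*

$$u_{j,m}=Z_{j,m}\big(p_m(t_0,\dots,t_m);\,s_1,\dots,s_j\big) \tag{8}$$

*is a family of regular solutions of $E(Q)$ on any finite rectangle, with $u_{0,m}=t_m$ and $\partial u_{j,0}/\partial s_j\neq0$ for $j\ge1$.*

*Proof.* We use only the rows $m=0,1$ of (3) and the columns $1-k,\dots,k$. After a small change of $u^*$ on this strip, the derivatives of $W_{n,0}$ and $W_{n,1}$ with respect to their end variables are nonzero at $u^*$ for $1-k\le n\le0$. Let $c_n^*$ be the common value of $W_{n,0}$ and $W_{n,1}$ at $u^*$. All data below are close to $u^*$.

A *window* is a list of $k$ consecutive entries of a row. An $x$-window and a $y$-window over the same columns are *compatible* if they satisfy the $k-1$ equations between these columns.

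Given $c$ near $c_n^*$, we move the window $(x_n,\dots,x_{n+k-1})$ to the right by finding $x_{n+k}$ from $W_{n,0}=c$ and discarding $x_n$. We move a $y$-window in the same way, using $W_{n,1}=c$. Each row is moved without reference to the other.

If two compatible windows are moved with the same $c$, the equation on the new cell holds. Indeed, the value of $y_{n+k}$ given by that equation satisfies $W_{n,1}=W_{n,0}=c$, and the solution of $W_{n,1}=c$ is locally unique. Thus compatibility is preserved. The same holds for moves to the left.

Start with a window $p$ over the columns $1-k,\dots,0$, and perform the following sweeps for $j=1,2,\dots$.

- For odd $j$, make $k$ moves to the right. Use $c^*_{1-k}+s_j$ in the first move and the values $c_n^*$ in the others. The first move creates an entry in column 1, which survives the sweep.
- For even $j$, make $k$ moves to the left. Use $c_0^*+s_j$ in the first move and the values $c_n^*$ in the others. The first move creates an entry in column 0, which survives the sweep.

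When all $s_j=0$, windows of $u^*$ go to windows of $u^*$. So any finite number of sweeps is defined for small $s_j$.

For an $x$-window $p$, let $f_0(p)$ be its entry in column 0, and let $f_j(p;s_1,\dots,s_j)$ be the entry created by the first move of sweep $j$. Define $g_j$ likewise for $y$-windows. The implicit function theorem gives $\partial f_j/\partial s_j\ne0$. The new cell in each first move is the cell carrying $Q$. Hence, for compatible initial windows,

$$Q(f_j,f_{j+1},g_j,g_{j+1})=0\quad(j\text{ even}),\qquad Q(f_{j+1},f_j,g_{j+1},g_j)=0\quad(j\text{ odd}).$$

Finally, let $p_0$ be the initial $x$-window of $u^*$ with its last entry replaced by $t_0$. Let $p_m$ be the unique window of the opposite kind to $p_{m-1}$ that is compatible with $p_{m-1}$ and has last entry $t_m$. Setting $Z_{j,m}=f_j$ for even $m$ and $Z_{j,m}=g_j$ for odd $m$ gives (8). ∎

Now solve $E(Q)$ from the data $u_{j,0},u_{0,m}$ ($j,m\ge0$), and put

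$$\Delta_J(Q)=\det\left(\frac{\partial u_{j,J}}{\partial u_{0,m}}\right)_{0\le j\le J-1,\ 1\le m\le J}. \tag{9}$$

This is a rational function of the data and of the coefficients of $Q$. It is defined at every solution for which each cell equation has a nonzero derivative with respect to its upper right vertex.

**Proposition 1.** *Under the assumption of Lemma 3, $\Delta_{k+1}(Q)\equiv0$ and $k\ge1+\max(d_{xy},d_{x'y'})$.*

*Proof.* In (8) the map from $(t,s)$ to the initial data is locally invertible, and fixing the bottom row amounts to fixing $t_0$ and the $s_j$. Row $J$ then depends on $t_1,\dots,t_J$ only through $p_J\in\mathbb C^k$. So $\Delta_{k+1}$ vanishes on an open set, and hence identically.

For the inequality, let $(x^*,y^*)$ be the base values of $(t_0,t_1)$, and fix $t_0=x^*$. For even $M$ we have $u_{1,M}=T(u_{1,0})$, where

$$T=L(t_M,t_{M-1})^{-1}L(t_{M-2},t_{M-1})\cdots L(t_2,t_1)^{-1}L(t_0,t_1).$$

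Three distinct small values of $s_1$ give three distinct values of $u_{1,0}$, independent of $t_1,\dots,t_M$. By (8), their images under $T$ are functions of $p_M$. Hence $T$ itself is a function of $p_M$, and so is $t_M=Z_{0,M}(p_M)$. The rational map

$$(t_1,\dots,t_M)\mapsto(t_M,T) \tag{10}$$

therefore has rank at most $k$ on an open set, and so wherever it is defined.

Consider

$$K(x,y)=L(x^*,y)^{-1}L(x,y)L(x,y^*)^{-1}L(x^*,y^*), \tag{11}$$

which has the form (6) and takes the value $\mathrm{id}$. The Zariski closures of the sets of $N$-fold products of values of $K$ are irreducible and increase with $N$. They stabilize at a closed irreducible set $\mathcal G$ stable under multiplication. For $g\in\mathcal G$, comparing dimensions gives $g\mathcal G=\mathcal G$. So $\mathcal G$ is a connected algebraic group, and $\dim\mathcal G\ge d_{xy}$.

Take for $(t_1,\dots,t_M)$ a sequence of $N$ blocks $(y^*,a_i,b_i,x^*)$ followed by $(y^*,t)$. Then $t_M=t$ and

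$$T=L(t,y^*)^{-1}L(x^*,y^*)\,K(a_N,b_N)\cdots K(a_1,b_1).$$

For large $N$ the rank of (10) is thus at least $1+\dim\mathcal G$. This proves $k\ge1+d_{xy}$. The reflection $n\mapsto1-n$ gives the same bound for $d_{x'y'}$. ∎

**Remark 2.** Substituting (6) into (11) shows that, for generic $(x^*,y^*)$, the values of $K$ lie in a conjugate of the group in (6). So $d_{xy}=0$ exactly when $K\equiv\mathrm{id}$, and $d_{xy}\le1$ exactly when the values of $K$ commute. Together with Lemma 2, this computes the orders (7) from the coefficients of $Q$.

## 3 Absence of first integrals for the $Q$ and rhombic $H^4$ equations

This section is devoted to the following statement.

**Proposition 2.** *If $Q$ has no null edge, then $\Delta_J(Q)\not\equiv0$ for every $J$.*

The property $\Delta_J(Q)\not\equiv0$ is Möbius invariant and open in the coefficients of $Q$. To prove it, it suffices to check the linearized equation at one solution.

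### 3.1 Three model equations

Suppose that the linearization at some solution has constant coefficients:

$$c_{00}v_{j,m}+c_{10}v_{j+1,m}+c_{01}v_{j,m+1}+c_{11}v_{j+1,m+1}=0. \tag{12}$$

**Lemma 4.** *If $c_{11}\ne0$ and $c_{00}c_{11}\ne c_{10}c_{01}$, then $\Delta_J\ne0$ at this solution for every $J$.*

*Proof.* Let $v$ vanish on the bottom row. Put $S_m(z)=\sum_{j\ge0}v_{j,m}z^j$ and $w_m=c_{10}v_{0,m-1}+c_{11}v_{0,m}$. Then (12) reads

$$(c_{01}z+c_{11})S_m+(c_{00}z+c_{10})S_{m-1}=w_m,$$

so that

$$(c_{01}z+c_{11})S_J=\sum_{m=1}^Jw_mR^{J-m},\qquad R=-\frac{c_{00}z+c_{10}}{c_{01}z+c_{11}}.$$

By assumption $R'(0)\ne0$. If $v_{0,J}=\dots=v_{J-1,J}=0$, the sum is a polynomial in $R$ of degree less than $J$ with a zero of order at least $J$. Then all $w_m$ vanish, and so do all $v_{0,m}$. Hence the matrix in (9) is invertible. ∎

We apply the lemma to three ABS equations:

$$a^2(x-y)(x'-y')-b^2(x-x')(y-y')=0,\qquad ab(a^2-b^2)\ne0, \tag{13}$$

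$$(x-y')(x'-y)-1=0, \tag{14}$$

$$xx'+yy'-q(xy+x'y')=0,\qquad q^2\ne0,1. \tag{15}$$

They are invariant under both reflections of the cell, so their four-stripe equations are autonomous. Suitable solutions are listed below, with the coefficients of (12) given up to a common factor.

| Equation | $u_{n,m}$ | $(c_{00},c_{10},c_{01},c_{11})$ | $c_{00}c_{11}-c_{10}c_{01}$ |
|---|---|---|---|
| (13) | $an+bm$ | $(b-a,\,-a-b,\,a+b,\,a-b)$ | $4ab$ |
| (14) | $(3n+5m)/4$ | $(-1,\,-4,\,4,\,1)$ | $15$ |
| (15) | $\mathrm i^{\,n+m}$ | $(\mathrm i(1-q),\,1+q,\,-1-q,\,\mathrm i(1-q))$ | $4q$ |

Thus Proposition 2 holds for (13)–(15).

### 3.2 Rhombic $H^4$ equations

We show that (14) or (15) is a limit of Möbius transforms of $Q$. By openness, this is enough.

Since the models are invariant under reflections, we may assume that $\{x,y'\}$ is null, and that it is null at $(\infty,\infty)$:

$$Q=x\,B(x',y)+y'\,C(x',y)+D(x',y).$$

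A factor of $B$ or $C$ in one variable would give a null edge. So $B=0$ and $C=0$ are graphs of Möbius maps, and we may take $B=x'-y$.

Suppose first that $C$ is proportional to $B$. Scaling $y'$ gives $Q=(x-y')(x'-y)+D(x',y)$. By irreducibility, $D(t,t)\ne0$ for some $t$. Substitute

$$(x,y',x',y)\to(x/\epsilon,\ y'/\epsilon,\ t+\epsilon x',\ t+\epsilon y).$$

The limit as $\epsilon\to0$ is $(x-y')(x'-y)+D(t,t)$, which is (14) after a scaling.

Otherwise, replace $(x,y')$ by $(x/\epsilon,y'/\epsilon)$ and multiply by $\epsilon$. This removes $D$ in the limit. Applying one Möbius transformation to both $x'$ and $y$, we bring the curve $C=0$ to the form $y=q^2x'$ with $q^2\ne0,1$, or to the form $y=x'+1$. After scaling $x$ and $y'$ we obtain

$$x(x'-y)+y'(y-q^2x')\qquad\text{or}\qquad(x-y')(x'-y)-y'.$$

The first polynomial becomes (15) under $(y,y')\to(qy,y'/q)$. The second tends to (14) under $(x,y',x',y)\to(1+\epsilon x,\,1+\epsilon y',\,x'/\epsilon,\,y/\epsilon)$.

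### 3.3 Equations of type $Q$

Here we linearize at a solution that is singular on every cell. Singular solutions were studied in [2, 15]. We construct the one we need directly from the absence of null pairs.

In $(\mathbb P^1)^4$ consider the sets

$$\Sigma=\{Q=Q_{x'}=Q_y=0\},\qquad\Sigma'=\{Q=Q_x=Q_{y'}=0\}.$$

*For every edge $\{a,b\}$, both sets project bijectively onto the curve $h^{ab}=0$.* By symmetry it suffices to treat $\Sigma'$ and $\{x,x'\}$. The image lies in the curve by (2). At a point of the curve, $Q$ is a nonzero product of a factor in $y$ and a factor in $y'$. The conditions $Q=Q_{y'}=0$ say that $y$ is the root of the first factor. With $x'$ and this $y$ fixed, $Q$ is a nonzero product of a factor in $x$ and a factor in $y'$. The condition $Q_x=0$ says that $y'$ is the root of the latter. So there is exactly one preimage.

The bi-quadratics are nondegenerate. It follows that $\Sigma$ and $\Sigma'$ are infinite, and that on each of them every coordinate takes any given value at most twice.

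We put points of $\Sigma$ on the cells with $n+m$ even, and points of $\Sigma'$ on the other cells. Through the common edge, the point on a cell determines the point on each neighbour. Going around a lattice vertex applies the square of a bijection $\Sigma\to\Sigma$ that preserves the coordinate at this vertex. The fibres of that coordinate have at most two points, so the square is the identity.

Therefore every point of $\Sigma$ on the cell $(0,0)$ extends to a solution of $E(Q)$, and the point on any other cell depends bijectively on the initial one. On every cell, the derivatives with respect to the lower right and upper left vertices vanish.

Call a point of $\Sigma$ or $\Sigma'$ *exceptional* if a third derivative of $Q$, out of the four first derivatives, vanishes there. There are two cases.

**Finitely many exceptional points.** We choose the initial point so that the rectangle used in (9) contains no exceptional point and no infinite value. The linearized equation is then $v_{j+1,m+1}=\kappa_{j,m}v_{j,m}$ with $\kappa_{j,m}\neq0$. Hence $v_{j,J}$ is a nonzero multiple of $v_{0,J-j}$ for $0\le j<J$, and $\Delta_J\ne0$.

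**Infinitely many exceptional points.** Then $\Sigma$ or $\Sigma'$ contains an irreducible curve $\Gamma$ on which $Q$ and three of its first derivatives vanish. No coordinate is constant on $\Gamma$, so differentiating $Q=0$ along $\Gamma$ shows that the fourth derivative vanishes too.

By (2), the projection of $\Gamma$ to each edge is a multiple component of the bi-quadratic curve. By nondegeneracy it has bidegree $(1,1)$, so it is the graph of a Möbius map. We may therefore assume that $\Gamma$ is the diagonal $x=x'=y=y'$.

Since $Q=0$ is singular at $(0,0,0,0)$ and at $(\infty,\infty,\infty,\infty)$, the polynomial is homogeneous quadratic, $Q=\sum q_{ab}\,ab$. Singularity at $(1,1,1,1)$ gives $\sum_{b\ne a}q_{ab}=0$ for each $a$. Hence complementary pairs have equal coefficients, and the three resulting coefficients add up to zero. This is the family (13), whose inequalities follow from irreducibility. Section 3.1 applies, and Proposition 2 is proved. ∎

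**Corollary 1.** *If $Q$ is of type $Q$ or of rhombic $H^4$ type, then $E(Q)$ has no local integral (4) at all, in either direction.*

*Proof.* By transposition and periodicity, it suffices to treat (4) on the rows $0,1$ with $a\ge0$. Repeat these two rows of $u^*$ periodically in $m$. On all nearby solutions, $F$ takes the same value on row $0$ and on any even row $J>b$. The entries of row $J$ then satisfy a nontrivial relation once row $0$ is fixed. So $\Delta_J\equiv0$, contrary to Proposition 2. ∎

## 4 First integrals for the trapezoidal $H^4$ and $H^6$ equations

Let $Q$ have a null edge, and put $d=\max(d_{xy},d_{x'y'})$. We construct a first integral of $E(Q)$ of order $d+1$ in the $n$-direction.

All strips of $E(Q)$ are alike, with the even row playing the role of $x$ and the odd row that of $y$. It therefore suffices to find, on any $d+2$ consecutive columns, a rational local integral $F=G$ involving both ends. We then take $W=F$ on even rows and $W=G$ on odd rows.

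The two cells adjacent to column $n$ are mirror images of each other. So the same Möbius map $L_n$, depending on $(x_n,y_n)$, acts on both sides:

$$y_{n\pm1}=L_n(x_{n\pm1}).$$

Let $\lambda_n^\pm$ be its derivative at $x_{n\pm1}$. Let $h_n$ and $\tilde h_n$ be the values of $h^{xx'}$ and $h^{yy'}$ on the cell between columns $n$ and $n+1$. By (2),

$$\lambda_n^+\lambda_{n+1}^-=\frac{Q_xQ_{x'}}{Q_yQ_{y'}}=\frac{\tilde h_n}{h_n}. \tag{16}$$

We write $\delta x_n=x_{n+1}-x_{n-1}$ and $\delta y_n=y_{n+1}-y_{n-1}$.

### 4.1 Integrals of order at most three

Let $d\le2$. For each column choose $U_n,V_n$ as in (6), with the group in its standard form. Put

$$X_n^\pm=U_n(x_n)(x_{n\pm1}),\qquad Y_n^\pm=V_n(y_n)(y_{n\pm1}).$$

One element of the group sends $X_n^+$ to $Y_n^+$ and $X_n^-$ to $Y_n^-$.

**Case $d=0$.** We have $X_n^+=Y_n^+$. The left side depends on $x_{n+1}$. It also depends on $x_n$, because $x_{n+1},y_n,y_{n+1}$ are independent. The order is one.

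**Case $d=1$.** According as the group consists of translations or of dilations,

$$X_n^+-X_n^-=Y_n^+-Y_n^-\qquad\text{or}\qquad X_n^+/X_n^-=Y_n^+/Y_n^-.$$

The order is two.

**Case $d=2$.** Put $\xi_n^\pm=\partial X_n^\pm/\partial x_{n\pm1}$ and $\eta_n^\pm=\partial Y_n^\pm/\partial y_{n\pm1}$. The difference quotient of an affine map equals its derivative, so for either sign

$$\frac{Y_n^+-Y_n^-}{X_n^+-X_n^-}=\frac{\eta_n^\pm\lambda_n^\pm}{\xi_n^\pm}.$$

Multiply this identity at $n$ with the upper sign by the one at $n+1$ with the lower sign. By (16),

$$\frac{(X_n^+-X_n^-)(X_{n+1}^+-X_{n+1}^-)}{\xi_n^+\,\xi_{n+1}^-\,h_n}=\frac{(Y_n^+-Y_n^-)(Y_{n+1}^+-Y_{n+1}^-)}{\eta_n^+\,\eta_{n+1}^-\,\tilde h_n}. \tag{17}$$

The variables $x_{n-1}$ and $x_{n+2}$ enter only through $X_n^-$ and $X_{n+1}^+$, so the order is three.

### 4.2 Integrals of order four

Let $d=3$. By Lemma 2, the edge of index 3 is the only null edge. After a shift in $n$ and Möbius transformations,

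$$Q=x'B(x,y)+y'C(x,y)+D(x,y).$$

For even $n$ the map $L_n$ is affine, and

$$\delta y_n/\delta x_n=\lambda_n^\pm=-B(x_n,y_n)/C(x_n,y_n). \tag{18}$$

**Odd $n$.** As for any Möbius map, $(\delta y_n/\delta x_n)^2=\lambda_n^+\lambda_n^-$. Combining this with (18) at $n\pm1$ and with (16), we obtain

$$\frac{\delta x_{n-1}\,(\delta x_n)^2\,\delta x_{n+1}}{h_{n-1}h_n}=\frac{\delta y_{n-1}\,(\delta y_n)^2\,\delta y_{n+1}}{\tilde h_{n-1}\tilde h_n}. \tag{19}$$

**Even $n$.** With $(x',y')=(x_{n\pm1},y_{n\pm1})$ fixed, both $(x_n,y_n)$ and $(x_{n\pm2},y_{n\pm2})$ are zeros of $Q$. The exact Taylor expansion at the first of them gives

$$\frac{Q_x}{y_{n\pm2}-y_n}+\frac{Q_y}{x_{n\pm2}-x_n}+Q_{xy}=0. \tag{20}$$

Here $Q_x=h^{yy'}/B$ and $Q_y=h^{xx'}/C$ by (2), with $B,C$ evaluated at $(x_n,y_n)$. Put

$$P_n=\frac{h_n}{x_{n+2}-x_n}-\frac{h_{n-1}}{x_{n-2}-x_n},\qquad\tilde P_n=\frac{\tilde h_n}{y_{n+2}-y_n}-\frac{\tilde h_{n-1}}{y_{n-2}-y_n}.$$

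The difference of the two equations (20) is

$$\tilde P_n/B+P_n/C+B_{xy}\,\delta x_n+C_{xy}\,\delta y_n=0.$$

Multiply it by $C/\delta x_n=-B/\delta y_n$. The polynomial $CB_{xy}-BC_{xy}$ has no $xy$ term, so it equals $r_0+r_1x+r_2y$ with constant $r_i$. The two rows separate:

$$\frac{P_n}{\delta x_n}+r_0+r_1x_n=\frac{\tilde P_n}{\delta y_n}-r_2y_n. \tag{21}$$

Both (19) and (21) depend on $x_{n-2}$ and $x_{n+2}$. Together they give a first integral of order four.

### 4.3 Proofs of the theorems

*Proof of Theorem 1.* The equivalence of (a) and (b) was shown in Section 2.2. Sections 4.1 and 4.2, applied to $Q$ and to its transpose, show that (b) implies (c). Clearly (c) implies (d).

Assume (d). After a transposition, the integral is in the $n$-direction, say of order $k$. Proposition 1 gives $\Delta_{k+1}(Q)\equiv0$, and Proposition 2 then gives (b). ∎

*Proof of Theorem 2.* The integrals were constructed above, and Proposition 1 gives the lower bounds. If there are two null edges, all indices are at most 2 by Lemma 2.

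It remains to treat the case of a single null edge. By symmetry we take $Q$ in the form (5). Lemma 2 gives $d_{xx'}=3$ and $d_{xy},d_{x'y'}\le2$. We must show that $d_{xy}=2$.

The forms $B$ and $C$ are irreducible, since otherwise a vertical edge would be null. Thus $h^{yy'}=BC$ is nondegenerate, and by Lemma 1 no diagonal is null. So $\{x,x'\}$ is the only null pair.

Let $(\varphi,\psi)$ be an invariant pair for $\{x,y\}$. By Lemma 2, $\varphi$ is a constant $c$, and $Q(a,c,\cdot,\cdot)\equiv0$ for some $a$. If $c$ were finite, then $a$ would be finite and $D=-aB-cC$. A common zero of $B$ and $C$ would then make $\{y,y'\}$ null. Hence $\varphi=\infty$, and $\psi(y)$ is the root of $C(y,\cdot)$.

Suppose that $d_{xy}\le1$. Since the invariant pair is unique, the group in (6) has only one fixed point, and we may take it to be the group of translations. Then $X=U(x)(x')$ is affine in $x'$, and $Y=V(y)(y')$ has its pole at $y'=\psi(y)$. So $\partial X/\partial x'$ depends only on $x$, and $C^2\,\partial Y/\partial y'$ depends only on $y$.

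At fixed $x,y$ we have $\partial y'/\partial x'=-C^2/h^{xy}$. The condition $\partial Y/\partial X=1$ therefore makes $h^{xy}$ a product of a form in $x$ and a form in $y$. By Lemma 1, $y$ belongs to a null pair, which is a contradiction. ∎

### 4.4 The ${}_tH_2^\varepsilon$ and ${}_tH_3^\varepsilon$ equations

These are the two equations of [5] with the highest orders. Both have the form (5) with irreducible $B$ and $C$, so no vertical edge is null. The edge $\{y,y'\}$ is null exactly when $B,C,D$ have a common zero.

For ${}_tH_2^\varepsilon$ with $\alpha_2\neq0$ we have $B=y-y'+\alpha_2$ and $C=y'-y+\alpha_2$. Their only common zero is $(\infty,\infty)$, and the coefficient of $yy'$ in $D$ is $2\varepsilon\alpha_2$. So there is exactly one null edge if and only if $\varepsilon\ne0$.

For ${}_tH_3^\varepsilon$ with $\alpha_2\alpha_3(\alpha_2^2-1)\ne0$ we have

$$B=\alpha_2y'-y,\qquad C=\alpha_2y-y',\qquad D=(1-\alpha_2^2)\Big(\alpha_3\delta^2+\frac{\varepsilon^2yy'}{\alpha_2\alpha_3}\Big).$$

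The common zeros of $B$ and $C$ are $(0,0)$ and $(\infty,\infty)$. So there is exactly one null edge if and only if $\varepsilon\delta\ne0$.

**Remark 3.** In these cases the orders 3 and 4 found in [5] are minimal, and no change of the other cells can lower them. For ${}_tH_3^\varepsilon$ the order in the $m$-direction drops below four when $\varepsilon=0$, as observed in [5], and also when $\delta=0$.

## 5 Conclusions and outlook

The two families studied in [5] are exactly the multi-affine cells that can occur in a Darboux integrable equation. One cell of type $Q$ or of rhombic $H^4$ type excludes first integrals of all orders in both directions, whatever the rest of the lattice carries. This proves the statement expected in [6, Remark 1.3], and extends it to every embedding and to every dependence of the parameters on $n$ and $m$.

The result also restricts the search for new examples. In a multi-affine equation with a first integral, however high its order, every cell becomes jointly affine in two adjacent variables after Möbius transformations. Formula (7) gives the best possible lower bounds on the orders in terms of one cell, including all special values of its parameters.

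Theorem 1 does not say that every arrangement of admissible cells is Darboux integrable. A linear equation (12) with nonzero coefficients and $c_{00}c_{11}\ne c_{10}c_{01}$ consists of $H^6$ cells, yet the computation in Lemma 4 shows that it has no first integral. Which arrangements are Darboux integrable is a separate question. Since the proof of Lemma 3 does not use multi-affinity, the same reduction to one cell is available for multi-quadratic and other algebraic equations.
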